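\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}

\title{On the number of iterations in Howard's algorithm for averaged cost control of ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howard's algorithm is studied for the averaged cost control of a non-degenerate diffusion whose drift points inwards outside a ball of radius $R$. In dimension one, with both coefficients controlled, accuracy $\epsilon$ is reached in $O((R+\log\epsilon^{-1})^2)$ iterations, however slowly the process mixes. In every dimension $d\ge2$, accuracy $1/3$ may require $\exp(cR^{1/15})$ iterations, even with unit diffusion, smooth coefficients and two control values.
\end{abstract}

\section{Introduction}

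Consider the controlled stochastic differential equation in $\mathbb R^d$
\[
dX_t=b(\alpha(X_t),X_t)\,dt+\sigma(\alpha(X_t),X_t)\,dW_t,
\]
where a \emph{strategy} $\alpha$ is a Borel function with values in a compact set $U\subset\mathbb R$. Let $f(u,x)$ be the running cost, and put
\[
a=\tfrac12\sigma\sigma^*,\qquad L^uv=\operatorname{tr}(a^uD^2v)+b^u\cdot\nabla v .
\]
Here $b^u(x)=b(u,x)$, $b^\alpha(x)=b(\alpha(x),x)$, and similarly for other functions. Under the assumptions below every strategy has a unique invariant probability measure $\mu^\alpha$. Its averaged cost and the optimal cost are
\[
\rho^\alpha=\int f^\alpha\,d\mu^\alpha,\qquad \rho=\inf_\alpha\rho^\alpha .
\]
Howard's algorithm \cite{Howard} solves the Poisson equation $L^\alpha v+f^\alpha=\rho^\alpha$, replaces $\alpha$ by a pointwise minimiser of $L^uv+f^u$, and repeats. Anulova, Mai and Veretennikov \cite{AMV} proved for $d=1$ that the resulting costs decrease to $\rho$. Their theorem does not say how many iterations are needed.

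The natural measure of the size of the problem is the radius $R$ beyond which the drift is recurrent. After the change of variables $(t,x)\mapsto(t/R,x/R)$ it becomes the inverse viscosity, or P\'eclet number. Inside the ball the drift is arbitrary, so the process may have many metastable states and a mixing time of order $e^{cR}$. Estimates based on ergodicity constants are therefore exponential in $R$. On the other hand, every iteration solves a stationary problem exactly, and one may hope that the algorithm is insensitive to slow mixing. We show that this hope is justified in dimension one and in no other dimension.

\medskip
\emph{The first aim} is a polynomial bound for $d=1$: accuracy $\epsilon$ is attained after $O((R+\log\epsilon^{-1})^2)$ iterations, from any initial strategy. The coefficients are only measurable, and both may be controlled. For birth and death chains there is even a polynomial bound which does not involve the coefficients at all.

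\medskip
\emph{The second aim} is a superpolynomial lower bound for $d\ge2$. We construct a planar Brownian motion with a bounded controlled drift on which the exact algorithm stays at distance at least $1/3$ from the optimal cost for $\exp(cR^{1/15})$ iterations. Hence there is no bound polynomial in $R$ and $1/\epsilon$.

\medskip
Earlier work falls into two groups. For diffusions with the averaged cost, convergence of the algorithm is treated in \cite{Ari,AMV}; see \cite{ABG} for the general theory. Geometric rates on a finite horizon are obtained in \cite{KSS,GGKTZ}, and recent convergence theorems for a controlled diffusion matrix are in \cite{Miao,IH}. These results concern a fixed model. For small viscosity, \cite{GGKTZ} gives a conditional criterion for a modified, smoothed iteration.

For finite Markov decision processes, the number of iterations is polynomial if the discount factor is fixed \cite{Ye}, or if the return times to some state are bounded \cite{AG}. In general it is exponential. This was proved by Fearnley \cite{Fearnley}, following Friedmann's examples for games \cite{Friedmann}, and recently by Zhong and Ye \cite{ZY} for deterministic processes. Games of bounded treewidth are discussed in \cite[Remark~5]{CGR}. We are not aware of an earlier superpolynomial bound for non-degenerate diffusions in a fixed dimension, or for decision processes on planar graphs.

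Some ingredients are borrowed. The binary counter whose bits are slowly closing cycles, restarted by a travelling wave of switches, is the idea of \cite{Friedmann,Fearnley}. What is added here is a counter without crossings, as continuous paths in the plane require, and its realisation by a diffusion. The upper bound compares a block of Howard's iterations with one step of the Newton--Dinkelbach method, and then uses Radzik's product argument \cite{Radzik}. Treating the averaged cost as a parameter is standard for skip-free chains, where it leads to algorithms different from Howard's; see \cite{Collins}.

Section 2 contains the assumptions and three lemmata, Section 3 the main theorem and its proof, and the Appendix the bound for birth and death chains. The letters $c,C$ denote positive constants, not always the same, which depend only on the number $\kappa$ below.

\section{Assumptions and auxiliary lemmata}

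Let $\kappa\ge2$ and $R\ge1$.
\begin{enumerate}
\item[(A1)] (boundedness, non-degeneracy) The functions $b,\sigma,f$ are Borel and continuous in $u$. Moreover, $|b|\le\kappa$ and $\kappa^{-1}I\le a\le\kappa I$.
\item[(A2)] (recurrence) $x\cdot b(u,x)\le-|x|/\kappa$ for $|x|\ge R$ and all $u$.
\item[(A3)] (running cost) $|f|\le1$.
\item[(A4)] (higher dimensions) If $d\ge2$, then $\sigma=I$.
\end{enumerate}
Conditions (A2) and (A3) are stronger, quantitative forms of those in \cite{AMV}. Condition (A4) only makes the lower bound stronger.

\begin{lem}\label{poisson}
For every strategy $\alpha$ the equation $L^\alpha v+f^\alpha=\rho^\alpha$ has a solution $v^\alpha\in\bigcap_{p>1}W^2_{p,loc}$ of polynomial growth. It is unique in this class up to an additive constant.
\end{lem}
\noindent\emph{Proof.} See \cite[Lemma 2]{AMV} for $d=1$ and \cite[Theorem 1]{PV} for $d\ge2$.

\medskip
Let $d=1$, $k=\kappa^2$, $C_0=3\kappa^3$ and $\beta=b/a$. Then $|\beta|\le k$, and $\beta\sign x\le-1/k$ for $|x|\ge R$. Define
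\[
s_\alpha(x)=\exp\int_0^x\beta^\alpha\,dy,\qquad
w^\alpha(x,r)=\frac1{s_\alpha(x)}\int_{-\infty}^x\frac{r-f^\alpha}{a^\alpha}\,s_\alpha\,dy .
\]
The function $w^\alpha$ is affine and increasing in $r$. It solves
\[
w'=\Phi^{\alpha}(x,w,r),\qquad\text{where}\quad \Phi^u(x,w,r)=\frac{r-f^u(x)-b^u(x)w}{a^u(x)} .
\]

\begin{lem}\label{ode}
Let $d=1$ and $|r|\le2$.
\begin{enumerate}
\item $(v^\alpha)'=w^\alpha(\cdot,\rho^\alpha)$.
\item $|w^\alpha(x,r)|\le C_0$ for $x\le-R$, and $|w^\alpha(x,\rho^\alpha)|\le C_0$ for $x\ge R$.
\item There is a strategy $\gamma=\gamma(r)$ such that $w^\gamma(x,r)\ge w^\alpha(x,r)$ for all $x$ and $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in statement 2 follows from $s_\alpha(y)/s_\alpha(x)\le e^{-(x-y)/k}$ for $y\le x\le-R$. Solutions of the homogeneous equation are multiples of $1/s_\alpha$, which grows exponentially at both infinities. Since $v^\alpha$ grows polynomially, statement 1 follows. For the same reason $\int_{\mathbb R}(\rho^\alpha-f^\alpha)s_\alpha/a^\alpha\,dy=0$, which gives the second bound.

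For $j\ge R$, solve $w'=\max_u\Phi^u(x,w,r)$ on $[-j,\infty)$ with $w(-j)=C_0$. The right hand side is Lipschitz in $w$, and the interval $[-C_0,C_0]$ is invariant while $x\le-R$. By comparison, these solutions decrease in $j$ and dominate every $w^\alpha(\cdot,r)$. Their limit solves the same equation and is bounded at $-\infty$. It therefore equals $w^\gamma(\cdot,r)$, where $\gamma$ is a Borel maximiser; for the measurable choice see the appendix of \cite{AMV}.
\end{proof}

The third lemma is combinatorial. A \emph{network} is a finite directed graph drawn in the plane without crossings, with a reward on each edge. Except for a possible terminal vertex $o$, every vertex has two outgoing edges, adjacent in the cyclic order, and is either a \emph{switch} or a \emph{chance vertex}. A \emph{policy} selects one edge at each switch. It is \emph{proper} if $o$ is reached almost surely from every vertex. The \emph{value} of a vertex is then the expected total reward until $o$, and the value of an edge is its reward plus the value of its end. In one step of Howard's algorithm every switch selects its edge of larger value.

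Take a large integer $n$ and put
\[
B_i=8^i,\qquad q=8^{-3n},\qquad \delta=q^2,\qquad \tau_i=10n(i+1).
\]
The two edges of a switch will be called its \emph{exit} and its \emph{continuation}. Rewards not mentioned below are zero, and in addition a toll $\delta$ is subtracted on every continuation.
\begin{itemize}
\item \emph{Ramps.} For $0\le i<n$, ramp $i$ is a path of $2n$ switches joined by continuations. Its first switch is $P_i$, and $P_n=o$. All its exits lead to $P_{i+1}$. Its last continuation leads to the vertex $D_i$ below and has reward $-B_i$.
\item \emph{The lane.} This is the path of continuations
\[
S_0\to J_1\to S_1\to\dots\to J_{n-1}\to S_{n-1}\to S_n\to S_{n+1}\to S_{n+2}\to P_1,
\]
whose last edge has reward $1/2$. Each $S_i$ exits to $P_0$. Each $J_i$ exits to $D_i$, with reward $-3B_i/2$. The successor of $S_i$ on the lane is denoted by $F_i$.
\item \emph{Rings.} For $0\le i\le n$, ring $i$ is the cycle
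\[
D_i=d_{i,\tau_i}\to\dots\to d_{i,1}\to A_i\to Q_i\to D_i .
\]
The switches $d_{i,j}$ exit to $S_i$. The switch $A_i$ exits to $F_i$, with reward $-1/8$. From the chance vertex $Q_i$ one moves to $P_{i+1}$ with probability $q$ and reward $2B_i$, and otherwise to $D_i$. For $i=n$ the vertex $Q_n$ is omitted, and the edge $A_n\to D_n$ has reward $q$.
\end{itemize}

This graph can be drawn as a network. Draw $P_0\to\dots\to P_n$ and, above it, the lane, as two horizontal tracks directed to the right. Between them put the rings in order, oriented clockwise, with $d_{i,\tau_i},\dots,d_{i,1},A_i$ on the upper side. The exits of the $d_{i,j}$ merge into the lane just before $S_i$, and that of $A_i$ just after $S_i$. Ramp $i$ and the exit of $J_i$ reach $D_i$ from the left. The exits of ramp $i$ and the edge from $Q_i$ merge into the lower track before $P_{i+1}$. The exits of the $S_i$ merge into a track above the lane, which goes round the left end to $P_0$. The last edge of the lane goes round the right end and reaches $P_1$ from below. An edge from $o$ to $D_n$ can be added without crossings.

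\begin{lem}\label{counter}
For large $n$ there are successive iterates $\pi_0,\dots,\pi_{2^n}$ of Howard's algorithm on this network which are all proper, and under each of which the values of the two edges of every switch differ by at least $\delta$.
\end{lem}

\begin{proof}
\textbf{1.} \emph{Local rules.} We denote a vertex and its current value by the same letter, and put $G_i=P_{i+1}+2B_i$. A ring has \emph{progress} $\nu$ if $d_{i,1},\dots,d_{i,\nu}$ continue and the other $d_{i,j}$ exit. If $A_i$ continues, the ring is called \emph{closed} when $\nu=\tau_i$ and \emph{open} when $\nu<\tau_i$.

Under the policies below the expected total toll is $O(n^3\delta/q)$, and the chance vertices of rings which are not closed affect values by $O(qB_n)$. Both quantities tend to zero, and values will be stated up to $o(1)$. Thus all vertices of a closed ring have value $G_i$, and all vertices of an open ring have value $S_i$.

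(a) Let ring $i$ be open and $F_i=S_i$. Then $A_i$ keeps continuing. The switches $d_{i,j}$ with $j>\nu+1$ lose exactly $\delta$ by continuing. The others gain $q(G_i-S_i)$, or $q$ if $i=n$, less a toll between $\delta$ and $O(n^2\delta)$. So the progress increases by exactly one if $G_i\ge S_i+1/2$ or $i=n$. Zero progress remains zero if $G_i\le S_i-1/2$.

(b) A closed ring stays closed if $S_i,F_i\le G_i-1/2$.

(c) If $D_i-B_i\ge P_{i+1}+1/2$, the final segment of continuing switches of ramp $i$ grows by one at each step until it fills the ramp. If $D_i-B_i\le P_{i+1}-1/2$, and the switches of the ramp all continue or all exit, then they all exit at the next step.

Every comparison made below either has a margin bounded away from zero, or is one of those in (a), or is decided by a loss of at least one toll. This gives the margin $\delta$.

\medskip
\textbf{2.} \emph{Rest policies.} For $\omega=(\omega_0,\dots,\omega_{n-1})\in\{0,1\}^n$ put $N_i=\sum_{j\ge i}\omega_jB_j$. A policy is \emph{at rest at $\omega$} if:
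\begin{itemize}
\item for $\omega_i=1$, ring $i$ is closed and all of ramp $i$ continues;
\item the other rings, including ring $n$, are open, and the other ramps exit;
\item all $J_i$ continue, and the $S_i$ all continue if $\omega_0=0$ and all exit if $\omega_0=1$.
\end{itemize}
Such a policy is proper, and $P_i=N_i$. The whole lane has value $N_1+1/2$ if $\omega_0=0$, and $N_1+1$ if $\omega_0=1$. For $i\ge1$ this value lies in
\begin{equation}\label{range}
[N_i,\;N_i+B_i/7].
\end{equation}
By (a)--(c), the next step only increases the progress of each open ring by one.

Let $\pi_0$ be at rest at $\omega=0$, with ring $i$ having progress $i$. Suppose more generally that at time $0$ the policy is at rest at some $\omega$ with $\omega_0=0$, and each open ring $i$ has progress $i$. We show that $\omega$, read as a binary number, is increased twice, and that the policy then has this form again.

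Ring $0$ closes at time $10n$. By (c), $P_0=N_1+1$ at time $12n$, and one step later all $S_i$ exit. Throughout, $F_i=S_i$ for $i\le n$, so the other open rings keep advancing. The policy is now at rest with $\omega_0=1$.

\medskip
\textbf{3.} \emph{The lower rings are opened.} Suppose that $\omega$ still has a zero, and let $i$ be the least index with $\omega_i=0$. Ring $i$ is the next to close, at time $t=\tau_i-i$. Put
\[
Y=N_{i+1}+B_i/2,\qquad Y'=N_{i+1}+B_i .
\]
At time $t+1$ the switch $J_i$ exits, so $F_{i-1}=Y$. Ramp $i$ starts to fill, but $P_i$ does not change before time $t+2n$.

The value $Y$ now travels down the lane. For $j=i-1,\dots,0$ we have $F_j=Y$ at time $t+i-j$. One step later $S_j$ continues and $A_j$ exits, so $S_j=Y$ and ring $j$ has value $Y-1/8$. After another step all $d_{j,l}$ exit, and after one more $A_j$ continues. Ring $j$ is then open with zero progress.

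We check that nothing else interferes before time $t+2n$. For $j<i$ we have $P_j=D_j-B_j$, and $D_j$ is one of $G_j$, $Y-1/8$, $Y$. Since $G_{i-1}=Y-2B_{i-1}$, downward induction gives $G_j\le Y-2$ and $G_j\le D_j\le Y$. Hence
\[
P_j\ge P_{j+1}+B_j\quad(j<i),\qquad P_1+1\le P_0\le Y-1 .
\]
So the lower ramps keep continuing, and the opened rings make no progress. The switch $J_i$ keeps exiting, as do all $S_l$ which $Y$ has not reached. A ring $j<i$ not yet reached stays closed, because $P_0=P_j+\sum_{l<j}B_l\le G_j-1$. For $j<i$ the switch $J_j$ continues, because its exit has value $P_j-B_j/2<P_0$.

Here and in the next step all lane values lie between $N_{i+1}$ and $Y'+1/2$. Thus \eqref{range} persists for the indices above $i$, and ring $i$ stays closed.

\medskip
\textbf{4.} \emph{The open rings are restarted.} At time $t+2n$ we have $P_i=Y'$. By (c), ramps $i-1,\dots,0$ turn to their exits, one ramp per step. So $P_1=Y'$ at time $t_1=t+2n+i-1$, and $P_0=Y'$ at time $t_1+1$.

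At time $t_1+1$ the switch $S_{n+2}$ continues. The lane then has value $Y$ up to $J_i$, and value $Y'$ from $S_i$ to $S_{n+1}$. At time $t_1+2$ the switches $S_{n+1}$ and $J_i$ continue, and $S_0,\dots,S_n$ all exit and have value $Y'$. Now $F_n=Y'+1/2$.

This value travels down the whole lane and reaches $F_l$ at time $t_1+2+n-l$. Closed rings are unaffected, by (b). If ring $l$ is open, then one step later $A_l$ exits and $S_l$ continues. The continuing switches $d_{l,j}$ then have value $S_l-1/8$, whereas $Q_l$ (or $D_n$, if $l=n$) has value $S_l$. So at the following step all $d_{l,j}$ exit and $A_l$ continues, and the ring starts again from zero progress.

At time $t_1+n+4\le t+4n+2$ the policy is therefore at rest at the next binary number, and each open ring $l$ has progress $l$. No other ring could have closed meanwhile: the lower rings need $10n$ steps, and an open ring $l>i$ was not due before $\tau_l-l\ge t+10n-1$.

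All these policies are proper. Until time $t_1+1$ an opened lower ring leads along the lane to $J_i$, and then through the closed ring $i$ to $P_{i+1}$. From time $t_1+1$ on, the lower ramps bypass their rings. Finally, $\omega$ runs through all $2^n$ values, each increase takes at least two steps, and ring $n$ does not close in this time.
\end{proof}

\section{Main result}

Starting from a strategy $\alpha_0$, Howard's algorithm sets $v_m=v^{\alpha_m}$ and $\rho_m=\rho^{\alpha_m}$, and chooses any Borel function with
\begin{equation}\label{howard}
\alpha_{m+1}(x)\in\operatorname*{Argmin}_{u\in U}\,[L^uv_m(x)+f^u(x)]\quad\text{for a.e. }x .
\end{equation}
For $d=1$ it is known that $\rho_{m+1}\le\rho_m$ \cite[Theorem 1]{AMV}. Both statements below hold for every choice of minimisers in \eqref{howard}.

\begin{thm}\label{main}
1. Let $d=1$ and assume (A1)--(A3). For every $\alpha_0$ and every $\epsilon\in(0,1)$,
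\[
\rho_m-\rho\le\epsilon\qquad\text{for all }m\ge C\,(R+\log\epsilon^{-1})^2 .
\]

2. Let $d\ge2$. For every sufficiently large $R$ there are a model satisfying (A1)--(A4) with $\kappa=2$ and a strategy $\alpha_0$ such that
\[
\rho_m-\rho\ge1/3\qquad\text{for all }m\le\exp(cR^{1/15}).
\]
In this model $U=\{-1,1\}$, the functions $b$ and $f$ are $C^\infty$ in $x$, and $f$ does not depend on $u$.
\end{thm}

\begin{rem}
The exponents $2$ and $1/15$ are not claimed to be optimal. Statement 2 is a worst case result: the coefficients and the initial strategy depend on $R$.
\end{rem}

\begin{proof}
Steps 1 and 2 prove the first statement, and steps 3--8 the second.

\medskip
\noindent\textbf{1.} \emph{A block of iterations.} Let $d=1$, and choose $M=R+C\log(2/\epsilon)$ so that the slopes $T_\alpha=\partial_rw^\alpha(M,r)$ satisfy
\begin{equation}\label{slopes}
7C_0/\epsilon\le T_\alpha\le T_+:=e^{CM}\qquad\text{for all }\alpha .
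\end{equation}
This is possible because $T_\alpha\ge\kappa^{-1}\int_R^Me^{(M-y)/k}dy$. Put $\eta=C_0/T_+\le1$. We claim that there is an integer $p\le CM$ such that, for every $m$, with $r=\rho_m+\eta$ and $\gamma=\gamma(r)$ from Lemma \ref{ode},
\begin{equation}\label{block}
w^\gamma(M,\rho_{m+p}+\eta)\le3C_0 .
\end{equation}

For $j\ge m$ write $w_j=v_j'$ and $\psi^u=\Phi^u(\cdot,w_j,\rho_j)-w_j'$. Since $L^uv_j+f^u=\rho_j-a^u\psi^u$, the rule \eqref{howard} maximises $a^u\psi^u$. Also $\psi^{\alpha_j}=0$. Hence, almost everywhere,
\[
\psi:=\psi^{\alpha_{j+1}}\ge0,\qquad \psi^\gamma\le k\psi .
\]
The function $\Delta=w^{\alpha_{j+1}}(\cdot,\rho_j)-w_j$ is bounded at $-\infty$ and solves $\Delta'+\beta^{\alpha_{j+1}}\Delta=\psi$, so $\Delta\ge0$. Put
\[
E_j=\frac{s_\gamma\,(w^\gamma(\cdot,\rho_j)-w_j)}{r-\rho_j},\qquad
I_j=\frac{s_\gamma\Delta}{r-\rho_j},\qquad Z=E_j-kI_j .
\]
Then
\[
E_j'=\frac{s_\gamma\psi^\gamma}{r-\rho_j}\le k\bigl(I_j'+(\beta^{\alpha_{j+1}}-\beta^\gamma)I_j\bigr)\le kI_j'+2k^2I_j .
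\]
In other words $Z'\le2k(E_j-Z)$, whence
\begin{equation}\label{conv}
Z(x)\le\int_0^\infty2ke^{-2ky}E_j(x-y)\,dy .
\end{equation}

Next, the difference $w^\gamma(x,\lambda)-w^{\alpha_{j+1}}(x,\lambda)$ is affine in $\lambda$ and non-negative at $\lambda=r$. Its quotient by $r-\lambda$ is therefore non-decreasing for $\lambda<r$. As $\rho_{j+1}\le\rho_j$, we get
\begin{equation}\label{contract}
E_{j+1}\le E_j-I_j=(1-1/k)E_j+Z/k .
\end{equation}
By \eqref{conv} and \eqref{contract}, a bound $E_j\le Ae^{x/k}$ on $(-\infty,M]$ implies $E_{j+1}\le\theta Ae^{x/k}$ there, where $\theta=1-1/(k(2k^2+1))$.

For $j=m$ such a bound holds with $A=e^{CM}$. This follows from Lemma \ref{ode}, the equality $r-\rho_m=\eta$, and the inequality $s_\gamma(x)\le e^{CR}e^{x/k}$ for $x\le-R$. Consequently
\[
w^\gamma(M,\rho_{m+p})-w_{m+p}(M)\le\theta^pe^{CM}\le C_0
\]
for a suitable $p\le CM$. Since $|w_{m+p}(M)|\le C_0$ and $T_\gamma\eta\le C_0$, the claim \eqref{block} follows.

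\medskip
\noindent\textbf{2.} \emph{The number of blocks.} Put
\[
r_j=\rho_{jp}+\eta,\qquad \gamma_j=\gamma(r_j),\qquad g_j=w^{\gamma_j}(M,r_j),\qquad T_j=T_{\gamma_j}.
\]
If $g_j\le6C_0$, then for every $\alpha$
\[
T_\alpha(r_j-\rho^\alpha)=w^\alpha(M,r_j)-w^\alpha(M,\rho^\alpha)\le7C_0,
\]
and \eqref{slopes} gives $\rho_{jp}-\rho\le\epsilon$.

Suppose instead that $g_j,g_{j+1}>6C_0$. By \eqref{block}, $T_j(r_j-r_{j+1})\ge g_j/2$. By the maximality of $\gamma_j$,
\[
g_j\ge w^{\gamma_{j+1}}(M,r_j)=g_{j+1}+T_{j+1}(r_j-r_{j+1}).
\]
Thus $g_{j+1}/g_j+T_{j+1}/(2T_j)\le1$, and so $g_{j+1}T_{j+1}\le g_jT_j/2$. Initially $g_0T_0\le e^{CM}$, while $g_jT_j\ge1$ as long as $g_j>6C_0$. Hence $g_j\le6C_0$ for some $j\le CM$. This takes at most $CM^2$ iterations, and the first statement is proved.

\medskip
\noindent\textbf{3.} \emph{A closed network.} We modify the network of Lemma \ref{counter} so that all chance vertices are fair coins and all rewards $r_e$ lie in $[-1,1]$.

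A \emph{delay} of order $j$ is a row of $j$ fair coins, each of which either moves forward or returns to the first one. It is passed in $2^{j+1}-2$ steps on average. Multiply all rewards by $2^n/q$. In every edge whose reward $\varrho$ now exceeds $1$ in modulus, insert a delay of the least order $j$ with $2^{j+1}-2\ge|\varrho|$. Replace $\varrho$ by the reward $\varrho/(2^{j+1}-2)$ on each edge leaving a coin of this delay. Replace each $Q_i$ by a row of $9n$ fair coins, each of which moves either forward or to $D_i$.

The result is a network with $N'\asymp n^3$ edges. Lemma \ref{counter} holds for it with the margin $2^n\delta/q=2^{-8n}$. Under a proper policy the expected number of steps to $o$ is at most $H'=N'2^{N'}$.

Finally, make $o$ the first coin of a delay of order $3N'$, with zero rewards, leading to $D_n$. This closed network has $N\asymp n^3$ edges. Let $\pi_*$ be the policy obtained from $\pi_0$ by closing ring $n$.

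Each of $\pi_*,\pi_0,\dots,\pi_{2^n}$ defines a Markov chain on the edges, with transition probabilities $p(e,e')\in\{0,\frac12,1\}$. Some edge is accessible from all the others, and its mean hitting time is at most $H=N2^N$. Let $\mu$ be the stationary distribution. A lap of the closed ring $n$ earns $2^n-o(1)$ in $2^{n+1}+O(n^2)$ steps on average. Hence the renewal theorem gives
\begin{equation}\label{gain}
\sum_e\mu_er_e=\tfrac12+o(1)\ \text{ for }\pi_*,\qquad
\Bigl|\sum_e\mu_er_e\Bigr|\le H'2^{-3N'}\ \text{ for }\pi_0,\dots,\pi_{2^n}.
\end{equation}

\medskip
\noindent\textbf{4.} \emph{The diffusion.} Let $d=2$, $\Lambda=N^2$ and $K=N^3$. Merge the incoming edges of each vertex, two at a time, into one track. This gives a connected planar graph of degree at most three. By \cite{Valiant}, a planar graph of degree at most four with $O(N)$ vertices can be drawn without crossings along the lines of a square grid of area $O(N^2)$. Refine the grid by a large fixed factor, take its mesh to be $K$, and replace the straight segments by rectangles of width $K$, called \emph{corridors}.

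The drift in a corridor has a unit longitudinal component in the direction of travel and a unit transversal component pointing towards the axis. After local changes of the drawing, the corridors have disjoint interiors and are joined as follows.

At a bend or a merger, a corridor ends against a long side of the next one, at distance at least $10K$ from the far end of the latter.

At a vertex with outgoing edges $e^+,e^-$, use local Cartesian coordinates $(z,y)$. The incoming corridor is $z\le0$, $|y|\le K/2$. The corridors of $e^\pm$ run side by side, occupying $0\le z\le C_1K$, $0\le\pm y\le K$, and then turn away from each other. Here $C_1$ is a large absolute constant. The corridor of $e=e^\pm$ contains
\begin{itemize}
\item the \emph{section} $\Sigma_e=\{z=10K,\ |y\mp K/2|\le K/4\}$, with midpoint $x_e$;
\item the \emph{slow part} $11K\le z\le12K$, where the longitudinal drift is changed to $0$ and $f=-r_e$.
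\end{itemize}
If the vertex is a switch, the drift of $y$ is also changed in the strip $|y|<\Lambda$. It equals $-\sign y$ for $0\le z\le K$, and it equals the control $u\in\{-1,1\}$ in the \emph{control zone} $K<z<2K$, $|y|<\Lambda$.

Outside the slow parts $f=0$. Put the origin at some $x_e$. All corridors then lie in a disc of radius $R_0=CN^2K$. Off the corridors, set $b=0$ for $|x|<R_0$ and $b=-x/|x|$ for $|x|\ge R_0$. Conditions (A1)--(A4) hold with $\kappa=2$ and radius $R_0$.

A policy $\pi$ defines a strategy equal to $\pm1$ in each control zone, according to its choice of $e^\pm$. Its values elsewhere are irrelevant. In steps 5--7 we fix one of the policies of step 3, and denote by $\rho^\pi$ and $v$ the cost and the Poisson solution of this strategy. The equation for $X$ has a unique strong solution \cite{Ver}.

\medskip
\noindent\textbf{5.} \emph{The diffusion follows the network.} Call an event \emph{typical} if its complement has probability $O(e^{-cK})$. The following facts about one-dimensional diffusions, on time intervals of length at most $K^4$, follow from the exponential bounds for Brownian motion.

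A coordinate with drift $1$ typically never retreats by $K/100$, and covers a given distance $l\ge K/100$ in a time between $l/2$ and $2l$. A coordinate with unit drift towards a point at distance at most $K$ typically reaches it within time $2K$, without retreating by $K/100$, and then stays within $K/100$ of it. A slow part is typically crossed within time $K^3$. The corresponding statements on the scale $\Lambda$ fail with probability at most $K^Ce^{-c\Lambda}=O(e^{-c'\Lambda})$.

Where one corridor ends against another, the normal component of the drift equals $1$ on both sides. So typically the crossing is completed within time $K/50$, during which the other coordinate moves by less than $K/10$. It follows that the process started at $x_e$ typically follows the track of $e$ to the next vertex, and arrives at one of its two sections within time $K^4$. In the last corridor before this vertex, $y$ typically hits zero.

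At a coin, the two sections therefore have probabilities $1/2+O(e^{-cK})$, by the symmetry $y\mapsto-y$. At a switch with control $u$, the following holds with probability $1-O(e^{-c\Lambda})$. The inequality $|y|\le\Lambda/4$ persists until $z$ reaches $K$. Within a further time $\Lambda/10$ the coordinate $z$ leaves this level for good, and still $|y|\le\Lambda/2$. After that $uy$ has drift $1$ and reaches $K/4$ before $-\Lambda$. In both cases, the next section is $\Sigma_{e'}$ with probability $p(e,e')+O(e^{-c\Lambda})$.

To handle the exceptional events, let $\Sigma=\bigcup_e\Sigma_e$ and let $\tau$ be its hitting time. We claim that
\begin{equation}\label{return}
\mathbb E_x\tau\le K^C+C|x| .
\end{equation}
By comparison with the radial process, the union of the corridors is reached in mean time at most $CR_0^2\log R_0+C|x|$. From any point of a corridor, with probability at least $c$, the process first moves to a large fixed distance from its boundary and is then carried by the drift to the axis of this corridor or the next. It then typically reaches $\Sigma$ within time $K^4$. Repeated trials prove \eqref{return}, and show that $\tau$ has all moments.

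By the It\^o--Krylov formula and the polynomial growth of $v$,
\begin{equation}\label{dynkin}
v(x)=\mathbb E_x\Bigl[\int_0^{\vartheta}(f(X_t)-\rho^\pi)\,dt+v(X_\vartheta)\Bigr]
\end{equation}
for every stopping time $\vartheta$ with all moments. Let $\Omega$ be the oscillation of $v$ on $\Sigma$, and normalise $v(0)=0$. Then \eqref{return} and \eqref{dynkin} give
\begin{equation}\label{growth}
|v(x)|\le\Omega+K^C+C|x| .
\end{equation}

\medskip
\noindent\textbf{6.} \emph{Values on the sections.} Put $V_e=v(x_e)$. Started at a point of $\Sigma_e$, the process typically stays in the same corridor until time $t=C_1K/2$. There its coordinates are independent, and $f$ depends only on $z$. The transversal diffusion is geometrically ergodic, with Lyapunov function equivalent to the exponential of the distance to the axis \cite{DMT}. Its laws at time $t$ for two starting points in $\Sigma_e$ thus differ in total variation by at most $Ce^{K/4-ct}$. For large $C_1$, \eqref{dynkin} and \eqref{growth} yield
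\begin{equation}\label{level}
|v(x)-V_e|\le Ce^{-cK}(1+\Omega),\qquad x\in\Sigma_e .
\end{equation}

Now apply \eqref{dynkin} at $x_e$, with $\vartheta$ the first visit to $\Sigma$ after time $K$. A Brownian motion with drift $0$ on $[0,K]$ and drift $1$ elsewhere, started to the left of this interval, spends in it the mean time $\ell=K^2+K$. Hence
\[
t_e:=\mathbb E_{x_e}\vartheta=\ell+O(N^2K)=\ell\,(1+o(1)).
\]
Step 5 and \eqref{level} give
\begin{equation}\label{discrete}
V_e=-\ell r_e-\rho^\pi t_e+\sum_{e'}p(e,e')V_{e'}+\xi_e,\qquad |\xi_e|\le Ce^{-c\Lambda}(1+\Omega).
\end{equation}
Sum \eqref{discrete} along the chain until it reaches the edge accessible from all others. Together with \eqref{level}, this gives $\Omega\le CH\ell+CHe^{-c\Lambda}(1+\Omega)$. Since $\log(H\ell)=o(\Lambda)$, we obtain
\begin{equation}\label{osc}
\Omega\le CH\ell=e^{o(\Lambda)} .
\end{equation}
The factor $1+\Omega$ can therefore be dropped in \eqref{level} and \eqref{discrete}, with a smaller $c$. Averaging \eqref{discrete} with respect to $\mu$ and using \eqref{gain}, we find
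\begin{equation}\label{costs}
\rho^{\pi_*}=-\tfrac12+o(1),\qquad |\rho^{\pi_m}|\le CH'2^{-3N'}=o(1)\quad(m\le2^n).
\end{equation}

Let $\pi=\pi_m$, and let $\zeta_e$ be the value of the edge $e$ in the network stopped at $o$. Sum \eqref{discrete} until $o$ is reached. For the two edges of any switch this gives
\[
V_{e^+}-V_{e^-}=-\ell\,\bigl[\zeta_{e^+}-\zeta_{e^-}+O\bigl((H')^22^{-3N'}\bigr)\bigr].
\]
The error term is much smaller than the margin $2^{-8n}$. Consequently
\begin{equation}\label{sign}
|V_{e^+}-V_{e^-}|\ge e^{-\Lambda},\qquad V_{e^+}<V_{e^-}\iff\zeta_{e^+}>\zeta_{e^-}.
\end{equation}

\medskip
\noindent\textbf{7.} \emph{The improvement is exact.} We show that $\partial_yv$ has the sign of $V_{e^+}-V_{e^-}$ at \emph{every} point $x=(z,y)$ of the control zone.

Let $\varphi(x)$ be the probability that the transversal coordinate reaches $K/4$ before $-K/4$. The longitudinal coordinate is a Brownian motion with drift $1$, whatever the control. Typically $\tau$ is the time at which it reaches $10K$, and the section hit is on the side where $|y|$ first reached $K/4$. As $f=0$ up to this time, \eqref{dynkin} and \eqref{level} give
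\begin{equation}\label{local}
v(x)=-\rho^\pi(10K-z)+V_{e^-}+\varphi(x)(V_{e^+}-V_{e^-})+O(e^{-cK}).
\end{equation}
The same formula holds at $x'=(z,y+h)$, where $h=e^{-20\Lambda}$.

Couple the processes started at $x'$ and $x$. Give them the same longitudinal coordinate. Drive their transversal coordinates $y'_t$ and $y_t$ by a Brownian motion $\widetilde W$ and by $-\widetilde W$ until they meet, and let them coincide afterwards. Then $y'_t\ge y_t$, and before the meeting
\[
y'_t\ge y+h+\widetilde W_t-t,\qquad y_t\le y-(\widetilde W_t-t).
\]
The process $\widetilde W_t-t$ reaches $2\Lambda+1$ before $-h/2$ with probability
\[
\frac{1-e^{-h}}{e^{4\Lambda+2}-e^{-h}}\ge che^{-4\Lambda}.
\]
On this event the two coordinates have not met, and at that moment $y'_t\ge\Lambda+1$ and $y_t\le-\Lambda-1$. Both drifts now point outwards. With conditional probability at least $1-e^{-2}$, the coordinates go on to $K/4$ and $-K/4$ respectively. Leaving the corridors has probability $O(e^{-cK})$, and $K/\Lambda\to\infty$. Therefore
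\[
\varphi(x')-\varphi(x)\ge che^{-4\Lambda}.
\]

By \eqref{sign} and \eqref{local}, the quotient $(v(x')-v(x))/h$ has the required sign, and its modulus is at least $ce^{-5\Lambda}$. The interior $W^2_p$ estimate \cite[Theorem 9.11]{GT}, the Sobolev embedding, \eqref{growth} and \eqref{osc} bound the $C^{1/2}$ norm of $\nabla v$ near $x$ by $e^{\Lambda}$. Thus $\partial_yv(x)$ differs from this quotient by at most $e^\Lambda\sqrt h=e^{-9\Lambda}$. So $\partial_yv$ has the required sign throughout the zone, and is bounded away from zero there.

In the zone, \eqref{howard} minimises $u\,\partial_yv$. By \eqref{sign}, it transforms the strategy of $\pi_m$ into the strategy of $\pi_{m+1}$, almost everywhere on the set where the control matters. Starting from the strategy of $\pi_0$, we get $\rho_m=\rho^{\pi_m}$ for $m\le2^n$. By \eqref{costs},
\[
\rho_m-\rho\ge\rho^{\pi_m}-\rho^{\pi_*}=\tfrac12-o(1),\qquad m\le2^n .
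\]

\medskip
\noindent\textbf{8.} \emph{Smooth coefficients and higher dimensions.} Fix a large $n$ and write $b=b_0+ub_1$. Approximate $b_0$ and $f$ almost everywhere by smooth functions, unchanged for $|x|\ge R_0+1$. Approximate $b_1$ by $\chi b_1$, where $0\le\chi\le1$ is smooth and compactly supported in the control zones. The bounds $|b|\le2$ and $|f|\le1$ can be kept.

The growth bounds of \cite{PV} and the local $W^2_p$ bounds are uniform along this approximation. By compactness and uniqueness, for each of our finitely many strategies the cost converges and $\nabla v$ converges locally uniformly. Hence a sufficiently close approximation preserves the signs found in step 7, and with them the sequence of iterates and the inequality $\rho_m-\rho\ge1/3$.

For $d>2$ add independent coordinates $\tilde x\in\mathbb R^{d-2}$ with unit diffusion and drift $-\tilde x/\sqrt{1+|\tilde x|^2}$. The planar drift can be kept of modulus at most $\sqrt2$, so $|b|\le2$ still holds. The costs and Poisson solutions of our strategies do not change, and (A2) holds with $\kappa=2$ for every $R\ge CR_0$. Since $R_0=CN^5\le Cn^{15}$, we may take $n\ge cR^{1/15}$. The theorem is proved.
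\end{proof}

\appendix
\section{On birth and death chains}

Consider a controlled birth and death process on $\{1,\dots,N\}$ with at most $k\ge2$ actions at each state. Action $u$ at state $i$ has cost rate $f_i^u$, upward rate $\lambda_i^u>0$ for $i<N$, and downward rate $\mu_i^u>0$ for $i>1$. This covers controlled single queues and irreducible monotone three-point schemes for the problem of \cite{AMV}. As usual, Howard's algorithm keeps the current action whenever it is a minimiser.

\begin{thm}
For the averaged cost, Howard's algorithm terminates after at most $2N^2k^3$ iterations, whatever the rates and costs.
\end{thm}

\begin{proof}
Put $\lambda_N^u=1$, $\mu_1^u=0$ and $\phi_i^u(w,r)=(\mu_i^uw+r-f_i^u)/\lambda_i^u$. In terms of $w_i=v_m(i+1)-v_m(i)$, with $w_0=w_N=0$, the Poisson equation reads
\[
w_i=\phi_i^{\alpha_m(i)}(w_{i-1},\rho_m).
\]
The improvement at $i$ maximises $\lambda_i^u(\phi_i^u(w_{i-1},\rho_m)-w_i)$. So the action changes if and only if some action has a larger $\phi_i^u$, and the new action then has this property.

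Define $g_0=0$ and $g_i(r)=\max_u\phi_i^u(g_{i-1}(r),r)$. By induction all $g_i$ are convex. For two actions $u,u'$ at $i$, the function
\[
r\mapsto\phi_i^u(g_{i-1}(r),r)-\phi_i^{u'}(g_{i-1}(r),r)
\]
is a multiple of $g_{i-1}$ plus an affine function. It is thus convex or concave, and its sign is constant on each of at most five intervals, some possibly single points. Hence the real line splits into at most $1+2Nk(k-1)$ intervals, on each of which the ranking of the actions is fixed at every state.

The sequence $\rho_m$ is non-increasing. Suppose that it stays in one of these intervals, and that the actions at the states below $i$ have top rank. These actions no longer change, and $w_{i-1}=g_{i-1}(\rho_m)$. The action at $i$ then rises in rank at each step, and has top rank after at most $k-1$ steps. So within $N(k-1)+1$ iterations the algorithm either terminates or leaves the interval for good. It remains to note that
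\[
(1+2Nk(k-1))\,(N(k-1)+1)\le2N^2k^3. \qedhere
\]
\end{proof}

\end{document}
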